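\documentclass[a4paper]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}

\title{Drawing segments with many edges on one face}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
The lower envelope of $n$ segments in the plane can have $\Theta(n\alpha(n))$ pieces, where $\alpha$ is the inverse Ackermann function. The known bounds differ by a factor of two, since the longest known Davenport--Schinzel sequences of order three have not been drawn with segments. For a single face in an arrangement of segments the gap is wider. We prove that both maxima equal $2n\alpha(n)\pm O(n)$. The upper bound includes a step resembling the count of exterior edges of Garc\'ia-Marco and Knauer, and shows that the second side of a segment adds nothing to the leading term. The lower bound comes from straight-line drawings of bipartite graphs whose interior edges are made visible at both endpoints.
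\end{abstract}

\section{Introduction}

A finite set of segments in the plane is in \emph{general position} if none is vertical, no three share a point, no endpoint lies on another segment, and all endpoints and crossings have different abscissas. The crossings cut the segments into \emph{edges}, and the components of the complement of the segments are the \emph{faces}. The \emph{complexity} of a face is the number of its edges, where an edge with the face on both sides counts twice. The \emph{lower envelope} is the pointwise minimum of the segments. Its \emph{pieces} are the maximal intervals on which one segment is lowest.

For $n$ segments in general position, let $L(n)$ be the maximum number of pieces of the lower envelope, $c(n)$ the maximum number of crossings on it, and $F(n)$ the maximum complexity of a face. Every piece begins at a crossing or at the abscissa of an endpoint. Every crossing on the envelope begins a piece and an edge of the unbounded face. Hence
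\begin{equation}\label{eq:compare}
c(n)\le L(n)\le c(n)+2n\qquad\text{and}\qquad c(n)\le F(n).
\end{equation}

Set $A_1(j)=2j$ and $A_k(1)=2$, and let $A_k(j)=A_{k-1}(A_k(j-1))$ for $k,j\ge2$. Let $\alpha(n)$ be the least $k$ with $A_k(3)\ge n$. The other usual definitions of $\alpha$ differ from this one by an additive constant, which does not affect our main theorem. The numbers $A_k(j)$ are monotone in $k$ and $j$, and $A_2(j)=2^j$ and $A_k(2)=4$. It follows that
\begin{equation}\label{eq:ack}
A_{k+1}(3)=A_k(4)\qquad\text{and}\qquad A_k(j)^2\le A_k(j+1)\quad\text{for }k\ge3,\ j\ge2.
\end{equation}

\subsubsection*{Previous results and related problems:}
The segments on a lower envelope, read from left to right, form a Davenport--Schinzel sequence of order three. Let $\lambda_3(n)$ be the maximum length of such a sequence on $n$ symbols. Hart and Sharir~\cite{HS} proved $\lambda_3(n)=\Theta(n\alpha(n))$. Wiernik and Sharir~\cite{WS} drew their sequences with segments, and a simpler drawing due to Shor is presented in~\cite{Mat,SA}. With the interpolation from~\cite{Niv10}, this gives $L(n)\ge n\alpha(n)-O(n)$.

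The leading constant of $\lambda_3$ is twice as large. Klazar~\cite{Kla} proved $\lambda_3(n)\le(2+o(1))n\alpha(n)$, Nivasch~\cite{Niv10} constructed sequences of length $2n\alpha(n)-O(n)$, and Pettie~\cite{Pet} reduced the error in the upper bound to $O(n)$. Whether these longer sequences come from segments is recorded as open in~\cite[Section~1.3]{Niv17}. Thus the leading constant of $L(n)$ was known only to lie between $1$ and $2$.

The bound $F(n)=O(n\alpha(n))$ is due to Pollack, Sharir, and Sifrony~\cite{PSS}; see also~\cite{GSS,SA}. The boundary of a face is encoded as a Davenport--Schinzel sequence with up to four symbols per segment. As long as the two sides of a segment are treated as unrelated symbols, this method gives nothing below $\lambda_3(2n)=4n\alpha(n)\pm O(n)$.

Garc\'ia-Marco and Knauer~\cite{GK} studied a different question: how many edges can a graph have if its vertices and the midpoints of its edges are both in convex position? They observed that a vertex can see only its two \emph{exterior} edges, the first and the last around it. This gives at most $2n$ edges, and they obtain the bound $2n-3$ by examining the edges that are counted twice.

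\subsubsection*{Our results:}
We determine both leading constants.

\begin{theorem}\label{thm:main}
We have $L(n)=2n\alpha(n)\pm O(n)$ and $F(n)=2n\alpha(n)\pm O(n)$.
\end{theorem}

The upper bound for $L(n)$ follows from~\cite{Pet}. The upper bound for $F(n)$ and both lower bounds are new, to our knowledge.

The upper bound, in Section~\ref{sec:faces}, includes a step that resembles the way of counting in~\cite{GK} and borrows its terms. We set aside the exterior appearances of segments and charge the interior ones to endpoints. The point is that few endpoints are charged twice, once from each side (Lemma~\ref{lem:rooted}). The recursion built on this lemma is the one used for $\lambda_3$ in~\cite{HS,Kla,Niv10,Pet}. We run it on a tree, as is done for path queries in~\cite{AS,Cha}.

The lower bound, in Section~\ref{sec:drawings}, starts from graph drawings in which the interior edges at every vertex are hidden, and uncovers them by a perturbation. Gaining at both ends of a symbol is Nivasch's idea~\cite{Niv10}, and inserting flattened copies is Shor's. What allows us to combine the two is a recursion with two degree parameters, which keeps left endpoints and right endpoints at separate vertices.

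\section{Faces}\label{sec:faces}

We regard a finite tree $T$ as a topological space. A \emph{strand} $s$ is a path $P_s$ between two distinct vertices of $T$, together with a height function $h_s:P_s\to\mathbb R$. A \emph{system} is a finite family of strands such that $h_s-h_{s'}$ is monotone along $P_s\cap P_{s'}$ for any two of them.

A strand is \emph{lowest} at a point of its path if it is strictly lower there than all other strands through that point. It is \emph{seen from below} on an edge $e$ of $T$ if it is lowest at some interior point of $e$. Being \emph{highest} and being \emph{seen from above} are defined in the same way. A \emph{sighting} consists of a strand, an edge, and a side from which the strand is seen on that edge. We write $\sigma(\mathcal S)$ for the number of sightings of a system $\mathcal S$.

By monotonicity, the points of an edge at which a given strand is lowest form an interval, and likewise for highest. We will use three operations.
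\begin{itemize}
\item[(a)] We may cut strands at vertices and distribute the pieces among several systems on subtrees. The total number of sightings does not decrease.
\item[(b)] We may suppress a vertex of degree two at which no strand ends. This loses at most two sightings, since on each side at most one of the above intervals meets both of the merged edges.
\item[(c)] We may \emph{reduce} a system with $n$ strands: pass to the smallest subtree containing them, and apply (b) as long as possible. At most $2n$ ends of strands and fewer than $2n$ branch vertices remain, so the new tree has at most $4n$ edges.
\end{itemize}

\subsection{Exterior and interior sightings}

\begin{lemma}\label{lem:rooted}
Let $\mathcal S$ be a system with $n$ strands on a tree with $m$ edges. If all strands end at a common vertex, then $\sigma(\mathcal S)\le n+4m$.
\end{lemma}
\begin{proof}
Let $r$ be the common vertex and traverse every strand towards $r$. For each edge and side, order the sightings by their intervals. Call the last one \emph{exterior} and the others \emph{interior}. There are at most $2m$ exterior sightings.

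Suppose that $s$ has an interior sighting from below on $e$. Then another strand $s'$ is lowest at a later point of $e$, so $h_s-h_{s'}$ passes from negative to positive on $e$. Both strands continue to $r$ and the difference stays positive. Hence $s$ is not seen from below on any later edge. The same holds from above, so every strand has at most one interior sighting from each side.

It remains to count the strands with two interior sightings. Such a strand is lowest at one point and highest at a different point. Charge it to the edge and side of the earlier of the two. Suppose that both $s$ and $s'$ are charged to $e$ from below, with earlier points $p$ and $p'$, and that $p$ precedes $p'$. Then $h_{s'}<h_s$ all the way from $p'$ to $r$. So $s'$ is not highest anywhere after $p'$, a contradiction. The other side is symmetric.

Thus at most $2m$ strands are counted twice, and there are at most $n+2m$ interior sightings.
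\end{proof}

\begin{corollary}\label{cor:quadratic}
Every system with $n$ strands on a tree with $m$ edges has at most $n+4m^2$ sightings.
\end{corollary}
\begin{proof}
Fix a vertex and assign every strand to one of its ends other than that vertex. This gives at most $m$ systems, and Lemma~\ref{lem:rooted} applies to each.
\end{proof}

\subsection{Bounds on numbers of sightings}

\begin{lemma}\label{lem:split}
Let $\mathcal S$ be a system with $n$ strands on a tree $T$ with $m$ edges, and let $\ell\ge1$ be an integer. Then there are
\begin{itemize}
\item systems $\mathcal S_i$ with $n_i$ strands on trees with $m_i\le\ell$ edges, where $\sum_i m_i=m$,
\item a system $\mathcal S^*$ with at most $n^*=n-\sum_i n_i$ strands on a tree with $m^*$ edges, where $m^*\le\min\{m,2m/\ell\}$,
\end{itemize}
such that
\[
\sigma(\mathcal S)\le\sum_i\sigma(\mathcal S_i)+\sigma(\mathcal S^*)+2n^*+10m.
\]
\end{lemma}
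\begin{proof}
Root $T$ and visit its vertices from the leaves upwards. Put a vertex into $Z_0$ if at least $\ell$ edges can be reached from it by going down without passing through a vertex of $Z_0$. These edge sets are disjoint, so $|Z_0|\le m/\ell$. Let $T^*$ be the subtree spanned by $Z_0$, and let $Z$ consist of $Z_0$ and the branch vertices of $T^*$. Then $|Z|\le2m/\ell$.

Call the closures of the components of $T\setminus Z$ the \emph{parts}. They partition the edges of $T$. Each has at most $\ell$ edges by the choice of $Z_0$. Each contains at most two vertices of $Z$, since three would give a branch vertex of $T^*$ outside $Z$.

Let $\mathcal S_i$ consist of the strands that avoid $Z$ and lie in the $i$-th part. Cut each of the other $n^*$ strands at its first and last vertex in $Z$. This gives at most two end pieces and at most one middle piece.

Every end piece lies in a part and ends at a vertex of $Z$. Group the end pieces by this part and this vertex. Each part carries at most two groups, so by Lemma~\ref{lem:rooted} the groups have at most $2n^*+8m$ sightings in total.

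The middle pieces lie in $T^*$ and end in $Z$. Suppressing the vertices of $T^*$ outside $Z$ loses at most $2m$ sightings and gives $\mathcal S^*$. The inequality now follows from (a).
\end{proof}

\begin{lemma}\label{lem:levels}
Let $k,j\ge1$. A system with $n$ strands on a tree with $m\le2A_k(j)$ edges has at most $2kn+16kjm$ sightings.
\end{lemma}
\begin{proof}
We use induction on $k$ and, for fixed $k$, on $j$. If $k=1$ or $j=1$, then $m\le4j$ and Corollary~\ref{cor:quadratic} suffices.

Otherwise put $j^*=A_k(j-1)$ and apply Lemma~\ref{lem:split} with $\ell=2j^*$. By induction,
\[
\sigma(\mathcal S_i)\le2kn_i+16k(j-1)m_i.
\]
Moreover, $m^*\le m\le2A_{k-1}(j^*)$ and $j^*m^*\le m$, so
\[
\sigma(\mathcal S^*)\le2(k-1)n^*+16(k-1)m.
\]
The total is at most $2kn+\bigl(16k(j-1)+16(k-1)+10\bigr)m\le2kn+16kjm$.
\end{proof}

One more application of Lemma~\ref{lem:split} removes the factor $k$ from the second term.

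\begin{theorem}\label{thm:systems}
A system with $n$ strands on a tree with $m$ edges has at most $(2\alpha(m)+15)n+780m$ sightings.
\end{theorem}
\begin{proof}
Let $k=\alpha(m)$ and apply Lemma~\ref{lem:split} with $\ell=\lceil k/8\rceil$. We have $m^*\le A_k(3)$ and $m^*\le16m/k$. Lemma~\ref{lem:levels} with $j=3$ gives $\sigma(\mathcal S^*)\le2kn^*+768m$.

Reducing $\mathcal S_i$ loses at most $2m_i$ sightings and leaves at most $\min\{\ell,4n_i\}$ edges. By Corollary~\ref{cor:quadratic},
\[
\sigma(\mathcal S_i)\le n_i+16\ell n_i+2m_i\le(2k+15)n_i+2m_i.
\]
Substituting these bounds into Lemma~\ref{lem:split} proves the theorem.
\end{proof}

\subsection{From faces to trees}

\begin{theorem}\label{thm:upper}
We have $F(n)\le2n\alpha(n)+O(n)$.
\end{theorem}
\begin{proof}
Let $Q$ be a face, and let $B$ be a closed axis-parallel box containing all segments in its interior.

We first connect $Q$ to the outside. If $Q$ is unbounded, put $U=\emptyset$. Otherwise choose an open vertical strip that meets $Q$ and whose closure contains no endpoint or crossing. The segments divide the strip into regions lying one above another. Take the highest region contained in $Q$, and let $U$ be the part of the strip strictly above the floor of that region. In both cases
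\[
K=B\setminus(Q\cup U)
\]
is compact, is a finite union of segments and polygons, and has connected complement.

A \emph{fiber} is a component of the intersection of $K$ with a vertical line. Contracting each fiber to a point gives a finite graph, the Reeb graph of $K$. We claim that it is a forest. Suppose it has a cycle, and let $\varphi$ be a fiber of generic abscissa on that cycle. Since fibers are connected, the cycle lifts to a closed polygonal curve in $K$ that crosses $\varphi$ exactly once. Prolong $\varphi$ slightly at both ends. Its new ends lie outside $K$ and are separated by the curve. This contradicts the connectedness of the complement. Add edges to make the forest a tree.

A segment that avoids $U$ lies in $K$. A segment that meets $U$ leaves a left piece and a right piece in $K$. By the choice of $U$, all left pieces end in one fiber and all right pieces end in one fiber. Each of these at most $2n$ segments and pieces maps injectively onto a path of the tree. Declare the ends of these paths to be vertices, and use the ordinate as height. Two paths in a tree meet in a connected set. Along it the abscissa is monotone, and the difference of heights is an affine function of the abscissa. So we have a system. Let $\mathcal S$ be its reduction, which lives on a tree with $m\le8n$ edges.

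Consider an edge of the arrangement with $Q$ below it. Choose a point of this edge that lies outside the closed strip, if there is one, and does not map to a vertex of the tree. It is the bottom point of its fiber, so it gives a sighting from below. Suppose that two chosen points give the same sighting. Then the strand is lowest on the whole interval between them. No other segment crosses it there, so the two points lie on the same edge of the arrangement. The same applies to edges with $Q$ above them. Hence the complexity of $Q$ is at most $\sigma(\mathcal S)$.

Finally, split $\mathcal S$ into the uncut segments, the left pieces, and the right pieces. Apply Theorem~\ref{thm:systems} to the first system and Lemma~\ref{lem:rooted} to the other two. We get
\[
\sigma(\mathcal S)\le(2\alpha(8n)+15)n+780\cdot8n+2(n+32n).
\]
By~\eqref{eq:ack} we have $\alpha(8n)\le\alpha(n)+O(1)$, which completes the proof.
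\end{proof}

\section{Graph drawings}\label{sec:drawings}

In this section segments may share endpoints. A \emph{drawing} is a straight-line drawing of a bipartite graph whose vertices, called \emph{sources} and \emph{sinks}, have different abscissas. We require that
\begin{itemize}
\item every edge has a source as its left end and a sink as its right end,
\item every vertex lies strictly below all non-incident edges that meet the vertical line through it.
\end{itemize}
Here an edge is a whole segment. The drawing has \emph{type} $(p,q)$ if all sources have degree $p$ and all sinks have degree $q$.

A \emph{corner} is a proper crossing of two edges that lies strictly below all other edges on its vertical line, and does not share its abscissa with a vertex. We write $v(D)$, $e(D)$, and $c(D)$ for the numbers of vertices, edges, and corners of a drawing $D$.

Let $\rho\ge1$. A source is \emph{$\rho$-spread} if its edges have distinct slopes $s_1<\dots<s_d$ with
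\[
s_{i+1}-s_i>\rho\,(s_i-s_{i-1})\qquad\text{for }1<i<d.
\]
A sink is $\rho$-spread if this holds after reflection in a vertical line. A drawing is $\rho$-spread if all its vertices are.

\subsection{Uncovering interior edges}

Close to a vertex of degree $d$, only the lowest of its edges can be seen from below. We now pull the $d$ edges apart so that all of them are seen, which creates $d-1$ corners. Their new endpoints are the vertices of a smaller drawing.

\begin{lemma}\label{lem:blowup}
Let $p,q\ge1$. Let $C$ be a $\rho$-spread drawing of type $(p-1,q)$ with $N\ge1$ sources, and let $C'$ be a $\rho$-spread drawing of type $(p,q-1)$ with $N'\ge1$ sinks. Then there is a $\rho'\ge1$ with the following property. For every $\rho'$-spread drawing $G$ of type $(N,N')$, with $u$ sources and $u'$ sinks, there is a $\rho$-spread drawing $D$ of type $(p,q)$ such that
\begin{align*}
v(D)&=u\,v(C)+u'v(C'),\\
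e(D)&=u\,e(C)+u'e(C')+e(G),\\
c(D)&\ge u\,c(C)+u'c(C')+c(G)+2e(G)-v(G).
\end{align*}
\end{lemma}
\begin{proof}
Let $(x_1,y_1),\dots,(x_N,y_N)$ be the sources of $C$, from left to right. Choose $\rho'\ge1$ such that $x_{i+1}-x_i\le\rho'(x_i-x_{i-1})$ for $1<i<N$, and such that the same holds for the sources of the mirror image of $C'$.

Consider a source of $G$, with slopes $s_1<\dots<s_N$. For small $\delta,\eta>0$ put
\[
\Phi(x,y)=(\delta x,\,-x+\eta y).
\]
This map preserves vertical lines and the order along them, and it takes slope $t$ to $(\eta t-1)/\delta$. So $\Phi(C)$ is a $\rho$-spread drawing with $c(C)$ corners. It descends almost vertically. The \emph{model} of our source consists of $\Phi(C)$ and the rays $R_1,\dots,R_N$, where $R_i$ leaves $\Phi(x_i,y_i)$ to the right with slope $s_i$. We verify three properties of the model for all sufficiently small $\delta$ and $\eta$.

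First, the rays hide no vertex or corner of $\Phi(C)$. If $(x,y)$ is a vertex or corner of $C$ with $x>x_i$, then $R_i$ passes above its image by
\[
(x-x_i)+\eta(y_i-y)+\delta s_i(x-x_i),
\]
which is positive.

Second, the sources remain $\rho$-spread when the rays are counted as edges. Multiply all slopes at $\Phi(x_i,y_i)$ by $\delta$. As $\delta,\eta\to0$, the slopes of the old edges tend to $-1$ and the slope of $R_i$ tends to $0$. So $R_i$ has the largest slope, and the new gap between slopes exceeds $\rho$ times any old one.

Third, the rays form $N-1$ new corners. In the limit $\delta=\eta=0$, the ray $R_i$ is the graph of $-x_i+s_iX$ for $X\ge0$. It meets $R_{i+1}$ at
\[
X_i=\frac{x_{i+1}-x_i}{s_{i+1}-s_i}>0.
\]
Since $G$ is $\rho'$-spread, $X_1>X_2>\dots>X_{N-1}$. At abscissa $X_i$, the height of $R_{j+1}$ minus the height of $R_j$ equals $(s_{j+1}-s_j)(X_i-X_j)$. This is negative for $j<i$ and positive for $j>i$. Hence the crossing of $R_i$ and $R_{i+1}$ lies strictly below all other rays. These crossings persist for small $\delta$ and $\eta$, and they then lie to the right of $\Phi(C)$.

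For every sink of $G$ we build a model from $C'$ in the mirror-symmetric way. Fix all the models. Now replace each vertex of $G$ by the copy of $C$ or $C'$ in its model, scaled by $\varepsilon>0$ and translated to that vertex. Attach each edge of $G$, at both of its ends, to the starting point of the corresponding ray. Call the result $D$. It has type $(p,q)$ and the stated numbers of vertices and edges.

Let $\varepsilon\to0$. The reattached edges converge to the edges of $G$, so the corners of $G$ persist. After magnification by $1/\varepsilon$ about a vertex of $G$, the edges that were incident to it converge to the rays of its model. Every other edge of $G$, and every other copy, either stays horizontally away from this vertex or stays above it by a fixed amount. The three properties above are strict inequalities. So for small $\varepsilon$, the result $D$ is a $\rho$-spread drawing that retains all corners of the copies and of $G$. It gains
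\[
\sum_{w\in V(G)}(\deg w-1)=2e(G)-v(G)
\]
further corners.
\end{proof}

The copies at sources descend steeply and the copies at sinks ascend steeply. This is the reason for keeping the two kinds of vertices apart.

\subsection{Drawings with many corners}

\begin{theorem}\label{thm:drawings}
Let $k,p,q\ge0$ be integers with $p+q\ge1$, and let $\rho\ge1$. There is a $\rho$-spread drawing $D$ of type $(p,q)$ with
\[
c(D)\ge2k\,e(D)-v(D)+2\qquad\text{and}\qquad 8\le4v(D)\le A_{k+3}(p+q+2).
\]
It has a source if $q\ge1$, and a sink if $p\ge1$.
\end{theorem}
\begin{proof}
We use induction on $k$ and, for fixed $k$, on $p+q$, proving the statement for all $\rho$ at once.

If $p=0$, take two isolated sources. If $q=0$, take two isolated sinks. The inequalities hold because $A_3(3)=16$. From now on let $p,q\ge1$.

If $k=0$, draw a complete bipartite graph. With $\Lambda=\rho+1$ and small $\delta>0$, place sources at $(-1-i\delta,\Lambda^i)$ for $1\le i\le q$ and sinks at $(1+j\delta,\Lambda^j)$ for $1\le j\le p$. An edge passing over a source comes from a higher source and stays above it. The same holds for sinks. As $\delta\to0$, the ratios of consecutive gaps between slopes tend to $\Lambda$, so the drawing is $\rho$-spread. We have $v(D)=p+q\ge2$ and $4(p+q)\le2^{p+q+2}\le A_3(p+q+2)$, as required.

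Let $k\ge1$. Take $\rho$-spread drawings $C$ and $C'$ of types $(p-1,q)$ and $(p,q-1)$ satisfying the theorem for $k$. Let $N$, $N'$, and $\rho'$ be as in Lemma~\ref{lem:blowup}. Take a $\rho'$-spread drawing $G$ of type $(N,N')$ satisfying the theorem for $k-1$, and let $D$ be the drawing given by the lemma. It has both sources and sinks. Since $u+u'=v(G)$,
\begin{align*}
c(D)\ge{}&u\bigl(2k\,e(C)-v(C)+2\bigr)+u'\bigl(2k\,e(C')-v(C')+2\bigr)\\
&+\bigl(2(k-1)e(G)-v(G)+2\bigr)+2e(G)-v(G)\\
={}&2k\,e(D)-v(D)+2.
\end{align*}

For the size, put $W=\max\{v(C),v(C')\}\ge2$. Then $N+N'\le2W$, and by induction $4W\le A_{k+3}(p+q+1)$. Using~\eqref{eq:ack} we get
\begin{align*}
4v(D)&\le4W\,v(G)\le W\,A_{k+2}(2W+2)\le A_{k+2}(2W+3)\\
&\le A_{k+2}(4W)\le A_{k+2}\bigl(A_{k+3}(p+q+1)\bigr)=A_{k+3}(p+q+2).
\end{align*}
This completes the induction.
\end{proof}

\begin{theorem}\label{thm:lower}
We have $c(n)\ge2n\alpha(n)-O(n)$.
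\end{theorem}
\begin{proof}
We may assume that $k=\alpha(n)-6$ is positive. Let $D$ be the drawing of type $(1,1)$ given by Theorem~\ref{thm:drawings} for this $k$. Then $v(D)=2e(D)$, so $c(D)\ge(2k-2)e(D)$. By~\eqref{eq:ack},
\[
e(D)^2\le A_{k+3}(4)^2=A_{k+4}(3)^2\le A_{k+4}(4)=A_{k+5}(3)<n.
\]
Place $\lfloor n/e(D)\rfloor$ copies of $D$ in disjoint vertical strips. They use at least $n-\sqrt n$ segments. Add the remaining segments in a further strip, and perturb everything into general position. All corners survive a small perturbation and are crossings on the lower envelope. Therefore
\[
c(n)\ge(2\alpha(n)-14)(n-\sqrt n)=2n\alpha(n)-O(n),
\]
as claimed.
\end{proof}

Theorem~\ref{thm:main} follows from~\eqref{eq:compare} and Theorems~\ref{thm:upper} and~\ref{thm:lower}.

\section{Conclusions}

We have shown that $L(n)$ and $F(n)$ both agree with $\lambda_3(n)$ up to a linear term. To this precision, straight segments are no more restricted than abstract Davenport--Schinzel sequences, and a whole face is no more complex than a lower envelope.

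Our drawings match the length of Nivasch's sequences up to a linear term, but we do not realize those particular sequences. The question in~\cite{Niv17} of whether every Davenport--Schinzel sequence of order three can be realized by segments also remains open. Finally, we have made no attempt to optimize the linear terms, and we do not know whether $\lambda_3(n)-L(n)$ is $o(n)$.

\end{document}
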